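# Taxonomy of Bounded $N$-Soliton Solutions of the B-2 Lattice Boussinesq Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The B-2 deformation of the lattice Boussinesq equation has $N$-soliton solutions in Casoratian form, whose types were described by Hietarinta and Zhang for $N=1$. We determine which of the real solutions are bounded, for every $N$ and almost all lattice parameters. The main condition is that each soliton crosses an even number of the others. It allows arbitrarily many resonant solitons, whereas a regular soliton solution of the continuous Boussinesq equation contains at most one. We also show that a bounded solution has a tau function of constant sign exactly when there are no crossings.

## 1 Introduction

The B-2 equation of Hietarinta [1] is the system
$$
\widetilde y=x\widetilde x-z,\qquad \widehat y=x\widehat x-z,\qquad
y-b_0(\widehat{\widetilde x}-x)-x\widehat{\widetilde x}+\widehat{\widetilde z}=\frac{G(a)-G(b)}{\widetilde x-\widehat x},\tag{1.1}
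$$
where $G(\omega)=\omega^3-b_0\omega^2$. A tilde denotes a unit shift in $n$ and a hat a unit shift in $m$. We take real lattice parameters $a\ne b$ and $b_0\ge0$.

Hietarinta and Zhang [2] constructed $N$-soliton solutions of (1.1) and surveyed the case $N=1$. They found kinks, resonant solitons with three asymptotic levels, and solutions with unbounded oscillations. Multi-soliton formulae for such systems have also been obtained by direct linearization [3] and by reduction from the discrete KP equation [4].

More is known about regularity for the continuous "good" Boussinesq equation, whose solitons can merge or collapse [5, 6]. Huang, Kodama and Li [7] classified its regular solitons, using the total nonnegativity criterion for the KP hierarchy [8]. The solitons must be pairwise non-crossing, and so at most one is resonant. Rasin and Schiff [6] had observed numerically that a superposition of three resonant solitons can be singular for only a finite time.

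That observation suggests a different answer on the lattice, where a closed curve of singularities can miss every site. Here we find this answer for all $N$, allowing complex soliton parameters and any position of $a,b$ relative to them (Theorem 1). The non-crossing condition is replaced by a parity condition. When configurations are encoded by words of length $N$, there are $(2^{N+2}-(-1)^N)/3$ bounded types, of which only $2N+1$ are non-crossing. Theorem 2 shows how the two kinds differ as solutions. The comparison of dominant exponentials that we use is standard, see [2, 9].

## 2 Construction of the $N$-soliton solution

### 2.1 The Casoratian solution

We recall the solution of [2, Section 4]. The background, with its integration constants set to zero, is
$$
x_0=an+bm,\qquad z_0=\tfrac12x_0^2+\tfrac12(a^2n+b^2m),\qquad y_0=x_0^2-z_0 .
$$
For $k_1,\dots,k_K\in\mathbb C$ let $\psi(l)$ be the column with entries
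$$
\psi_r(l)=\sum_{\omega:\,G(\omega)=G(k_r)}A_{r,\omega}(-\omega)^l\rho_\omega,\qquad \rho_\omega=(a-\omega)^n(b-\omega)^m .
$$
We assume that the matrix $A$ has rank $K$, and that the roots $\omega$ which occur differ from $a,b$. Write $|l_1,\dots,l_K|=\det(\psi(l_1),\dots,\psi(l_K))$ and
$$
\begin{aligned}
f&=|0,\dots,K-1|, & g&=|0,\dots,K-2,K|,\\
h&=|0,\dots,K-2,K+1|, & s&=|0,\dots,K-3,K-1,K|,
\end{aligned}
$$
with $s=0$ if $K=1$. Wherever $f\neq0$, a solution of (1.1) is given by
$$
x=x_0-\frac gf,\qquad z=z_0-x_0\frac gf+\frac hf,\qquad y=y_0-x_0\frac gf+\frac sf .\tag{2.1}
$$
The bilinear equation $\mathcal B_3=0$ of [2] can be written as
$$
\widetilde x-\widehat x=(a-b)\,\frac{f\widehat{\widetilde f}}{\widetilde f\,\widehat f}.\tag{2.2}
$$

### 2.2 The normal form

The values $G(k_r)$ need not be distinct, so we first put the solution in a form that treats all cases alike. By the Cauchy–Binet formula,
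$$
f=\pm\sum_I\det(A_I)\,\Delta(I)\prod_{\omega\in I}\rho_\omega,
$$
where $I$ runs over sets of $K$ roots and $\Delta$ is the Vandermonde determinant. For $-g$ each term is multiplied by $\sum_{\omega\in I}\omega$. For $h$ and $s$ it is multiplied by a quadratic symmetric polynomial of $I$.

The matrix $A$ has one block for each value $\lambda$ of $G(k_r)$. Some roots may belong to every $I$ with $\det A_I\neq0$. These only multiply $f$ by a plane wave, add a constant to $x$ and rescale the other coefficients, so we discard them. A block that remains contributes to $I$ in one of two ways:

- it contributes one root $u$ from a set $S$ of two or three roots, and we put $\sigma=+1$;
- it contributes all three roots except one root $u$, and each omission occurs. Then $S$ is the set of all three roots and we put $\sigma=-1$.

In the second case
$$
\prod_{\omega\in S\setminus\{u\}}(t-\omega)=\frac{G(t)-\lambda}{t-u}.
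$$
Since $G$ is constant on each block, the Vandermonde factor between blocks $i$ and $j$ is a constant times $(u_j-u_i)^{\sigma_i\sigma_j}$ in all cases.

An *$N$-soliton solution*, $N\geq1$, is therefore specified by distinct numbers $\lambda_1,\dots,\lambda_N$ and, for each $j$, by

- a *support* $S_j$, consisting of two or three distinct roots of $G(\omega)=\lambda_j$;
- a sign $\sigma_j$, equal to $+1$ if $|S_j|=2$;
- nonzero *amplitudes* $c_j(u)$, $u\in S_j$.

For $\mathbf u\in S_1\times\dots\times S_N$ put
$$
T_{\mathbf u}=\prod_j c_j(u_j)\rho_{u_j}^{\sigma_j}\prod_{i<j}(u_j-u_i)^{\sigma_i\sigma_j},\qquad e(\mathbf u)=\sum_j\sigma_ju_j,
$$
and
$$
\tau=\sum_{\mathbf u}T_{\mathbf u},\qquad U=\frac1\tau\sum_{\mathbf u}e(\mathbf u)T_{\mathbf u}.\tag{2.3}
$$
Then $f$ is $\tau$ times a plane wave, and $x=x_0+U+\text{const}$. All such data occur, because the maximal minors of a $1\times2$, $1\times3$ or $2\times3$ block can be prescribed freely.

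Soliton $j$ is *resonant* if $|S_j|=3$. For $N=1$ and $\sigma_1=1$ this is the three-term soliton of [2]. The choice $\sigma_1=-1$ gives its image under $(n,m,U)\to(-n,-m,-U)$.

We consider *real* data. This means that for each $j$ there is a $j'$, possibly equal to $j$, with
$$
S_{j'}=S_j^*,\qquad \sigma_{j'}=\sigma_j,\qquad c_{j'}(u^*)=c_j(u)^* .
$$
Whenever the row space of $A$ is invariant under conjugation, this holds after rescaling each $c_j$. For real data, conjugation permutes the $T_{\mathbf u}$ up to a common sign, so $U$ is real. We call the solution *bounded* if $\tau$ has no zero on $\mathbb Z^2$ and $U$ is bounded there.

## 3 The different types of $N$-soliton solutions

### 3.1 Dominant terms and the classification

For $d\in\mathbb R^2$ define
$$
P(\omega)=(\log|a-\omega|,\ \log|b-\omega|),\qquad \varphi_d(\omega)=d\cdot P(\omega).
$$
Note that $P(\omega)=P(\omega')$ only for $\omega'\in\{\omega,\omega^*\}$. At the site $w=(n,m)$, $|T_{\mathbf u}|$ is a constant times $\exp\sum_j\sigma_j\varphi_w(u_j)$.

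Let $D_j(d)$ be the subset of $S_j$ on which $\sigma_j\varphi_d$ is largest. The terms that dominate in the direction $d$ are those with $\mathbf u\in D(d)=\prod_jD_j(d)$. Changing the $j$th entry of $\mathbf u$ from $u$ to $v$ multiplies $T_{\mathbf u}$ by
$$
X=\frac{c_j(v)}{c_j(u)}\Big(\frac{\rho_v}{\rho_u}\Big)^{\sigma_j}\prod_{i\ne j}\Big(\frac{u_i-v}{u_i-u}\Big)^{\sigma_i\sigma_j}.\tag{3.1}
$$

Two real supports *cross* if there are $u<u'<v<v'$ with $u,v$ in one and $u',v'$ in the other. The *sides* of a real support are the following triples $(u,v,\eta)$:
$$
\begin{aligned}
S_j=\{u<v\}:&\quad (u,v,+1),\ (u,v,-1),\\
S_j=\{\alpha<\beta<\gamma\}:&\quad (\alpha,\beta,\sigma_j),\ (\beta,\gamma,\sigma_j),\ (\alpha,\gamma,-\sigma_j).
\end{aligned}
$$
To a side of $S_j$ we attach the number
$$
\nu=\#\{i\ne j:\sigma_i=\eta,\ S_i\cap(u,v)\ne\emptyset\}+\#\{i\ne j:\sigma_i=-\eta,\ S_i\subset(u,v)\}.\tag{3.2}
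$$

The data are *admissible* if

- **(A1)** all supports are real;
- **(A2)** neither $a$ nor $b$ lies between two points of the same support;
- **(A3)** each support crosses an even number of the others;
- **(A4)** $\operatorname{sign}\big(c_j(u)c_j(v)\big)=(-1)^\nu$ for each side of each $S_j$.

Condition (A3) has the form of Gauss's parity condition for chord diagrams. We shall see that it is exactly what makes (A4) solvable.

A *chord* is a segment $[P(u),P(v)]$ with $u,v$ in one support and $v\notin\{u,u^*\}$. The pair $(a,b)$ is *generic* for the given supports if

- **(G1)** distinct chords are not parallel;
- **(G2)** for real $u\neq v$ in one support, the two components of $P(v)-P(u)$ are linearly independent over $\mathbb Q$;
- **(G3)** for $u\ne v$ in a support with $\lambda_j\notin\mathbb R$, the values of $\rho_v/\rho_u$ are dense in $\mathbb C\setminus\{0\}$;
- **(G4)** the numbers $(a-\omega^*)/(a-\omega)$, one for each nonreal pair $\{\omega,\omega^*\}$ contained in a support, are multiplicatively independent.

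For real supports only (G1) and (G2) are relevant.

**Theorem 1.** *Consider an $N$-soliton solution with real data.*

1. *If the data are admissible, then $\tau$ has finitely many zeros, and $U$, $h/f$, $s/f$ are bounded on the remaining sites. There are no zeros for an open set of full measure of the moduli $|c_j(u)|$. This holds for all $a,b$ satisfying (A2).*
2. *For given supports, almost every $(a,b)$ is generic. For generic $(a,b)$ the solution is bounded if and only if the data are admissible and $\tau$ has no zero.*
3. *For arbitrary $(a,b)$, the solution with fixed $S_j,\sigma_j,c_j$ is bounded for all lattice parameters in some neighborhood of $(a,b)$ if and only if, at $(a,b)$, the data are admissible and $\tau$ has no zero.*

The proof occupies Sections 3.2–3.4.

### 3.2 The behavior of solitons for real, unseparated roots

In this subsection we assume (A1) and (A2).

**Lemma 1.** *Condition (A4) can be satisfied if and only if (A3) holds. It then fixes the signs of each $c_j$ up to a common sign.*

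*Proof.* The sides of $S_j$ form a cycle through its points. Hence the conditions on $c_j$ are solvable exactly when the sum of $\nu$ over these sides is even, and the signs are then unique up to a common one. We compute the contribution of $S_i$ to this sum. Brackets denote $1$ or $0$ according as a statement is true or false.

If $S_j=\{u,v\}$ and $J=(u,v)$, the contribution is
$$
[S_i\cap J\neq\emptyset]+[S_i\subset J].\tag{3.3}
$$
If $S_j=\{\alpha,\beta,\gamma\}$, then $G-\lambda_j$ has opposite signs on $(\alpha,\beta)$ and $(\beta,\gamma)$. Thus $S_i$ misses one of these intervals; let $J$ be the other. Then $S_i\cap(\alpha,\gamma)=S_i\cap J$, and the sides belonging to $J$ and to $(\alpha,\gamma)$ carry opposite $\eta$. So the contribution is again (3.3).

In both cases (3.3) is odd exactly when $S_i$ crosses $S_j$. ∎

**Lemma 2.** *For $d\ne0$, the set $D_j(d)$ has at most two elements. The unit vectors $d$ for which it has two correspond bijectively to the sides $(u,v,\eta)$ of $S_j$, with $D_j(d)=\{u,v\}$. For such a $d$ and any choice of $u_i\in D_i(d)$, $i\ne j$, exactly $\nu$ of the $u_i$ lie in $(u,v)$.*

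*Proof.* By (A2), $S_j$ lies in one component $E$ of $\mathbb R\setminus\{a,b\}$. The derivative
$$
\varphi_d'(\omega)=\frac{d_1(\omega-b)+d_2(\omega-a)}{(\omega-a)(\omega-b)}
$$
has at most one zero, and it is simple. Hence $\varphi_d$ takes no value three times on $E$.

Given $u<v$ in $S_j$, there are two opposite unit vectors $d$ with $\varphi_d(u)=\varphi_d(v)$. For either of them, $\varphi_d-\varphi_d(u)$ has a constant sign $\eta$ on $(u,v)$ and the sign $-\eta$ on $E\setminus[u,v]$. The two vectors give opposite $\eta$.

If $S_j$ has a third point outside $[u,v]$, then $u,v$ dominate it exactly when $\eta=\sigma_j$. If the third point is inside, the condition is $\eta=-\sigma_j$. This reproduces the list of sides.

Now let $S_i\subset E$. If $\sigma_i=\eta$, then $\sigma_i\varphi_d$ is larger inside $(u,v)$ than outside, so $u_i\in(u,v)$ exactly when $S_i$ meets $(u,v)$. If $\sigma_i=-\eta$, it is smaller inside, so $u_i\in(u,v)$ exactly when $S_i\subset(u,v)$. A support in another component does not meet $(u,v)$. This gives (3.2). ∎

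*Proof of Theorem 1(1).* By (A2) all $\rho_u$ with $u\in S_j$ have the same sign. We divide $\tau$ by the resulting common factor $(\pm1)^n(\pm1)^m$, so that each $T_{\mathbf u}$ has a sign independent of the site.

The sign of (3.1) is that of $c_j(u)c_j(v)$, reversed once for each $u_i$ between $u$ and $v$. By Lemma 2 and (A4), it is positive for every change within $D(d)$. Hence all terms indexed by $D(d)$ have one sign.

For $d'$ near $d$ we have $D(d')\subset D(d)$. This sign is therefore locally constant on the unit circle, and so constant. We normalize $\tau$ so that it is positive.

Thus in every direction the largest exponent of a positive term strictly exceeds the exponents of all negative terms. By compactness the difference is at least some $\delta>0$ on the unit circle, and
$$
\sum_{T_{\mathbf u}<0}|T_{\mathbf u}|\le Ce^{-\delta|w|}\sum_{T_{\mathbf u}>0}T_{\mathbf u}.
$$
It follows that
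$$
\tau\ge\tfrac12\sum_{\mathbf u}|T_{\mathbf u}|\qquad\text{for }|w|\ge R.\tag{3.4}
$$
By continuity, $C$, $\delta$ and $R$ can be chosen locally uniformly in $a$, $b$ and the amplitudes.

The bounds on $U$, $h/f$ and $s/f$ follow from (3.4), since their numerators are combinations of the same terms with constant coefficients. At each of the finitely many sites with $|w|<R$, $\tau$ is a nonzero polynomial in the amplitudes. The amplitudes giving a zero therefore form a closed null set. ∎

The same comparison gives the shape of the solution at infinity. If $D(d)=\{\mathbf u\}$, then $U$ tends exponentially to the level $e(\mathbf u)$ in a sector around $d$. If $d$ belongs to a side $(u,v,\eta)$ of $S_j$ and (G1) holds, then $D_i(d)=\{u_i\}$ for $i\neq j$. In a sector around $d$ we then have, for some $\delta'>0$,
$$
U=\sum_{i\ne j}\sigma_iu_i+\sigma_j\frac{u+vX}{1+X}+O(e^{-\delta'|w|}),
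$$
with $X>0$ given by (3.1). So there are $\sum_j|S_j|$ monotone kinks, one for each side, and the product in (3.1) gives their phase shifts.

### 3.3 Generic lattice parameters

**Lemma 3.** *For given supports, (G1)–(G4) hold for almost all $(a,b)$.*

*Proof.* The real roots cut the $(a,b)$-plane into finitely many open rectangles. We show that a failure implies one of countably many analytic relations, none of which holds identically on a rectangle.

For a chord write $\log\frac{t-v}{t-u}=p(t)+i\theta(t)$, where $t$ is real. Then $P(v)-P(u)=(p(a),p(b))$ and
$$
2p'(t)=\frac1{t-v}+\frac1{t-v^*}-\frac1{t-u}-\frac1{t-u^*}.
$$
If two chords were parallel on a whole rectangle, their functions $p$ would be proportional on an interval. The derivatives would have the same poles, so the chords would coincide. This settles (G1).

Since $p$ is not constant on any interval, no nontrivial relation $l_1p(a)+l_2p(b)=0$ is an identity. This settles (G2).

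If (G3) fails, a nontrivial character of $\mathbb C\setminus\{0\}$ equals $1$ on all values of $\rho_v/\rho_u$. That is,
$$
\xi p(a)+l\theta(a)=2\pi l_1,\qquad \xi p(b)+l\theta(b)=2\pi l_2,
$$
with $\xi\in\mathbb R$, integers $l,l_1,l_2$, and $(\xi,l)\ne0$. Outside the null set $p(a)=0$ we have $(l,l_1,l_2)\neq0$ and
$$
(l\theta(a)-2\pi l_1)\,p(b)=(l\theta(b)-2\pi l_2)\,p(a).
$$
If this were an identity, both $(l\theta(a)-2\pi l_1)/p(a)$ and $(l\theta(b)-2\pi l_2)/p(b)$ would equal a real constant $C$. Here $u,v,u^*,v^*$ are distinct, so the residue of $l\theta'=Cp'$ at $v$ gives $l=iC$. Then $l=C=0$ and $l_1=l_2=0$, a contradiction.

Finally, a nontrivial product of integer powers of the numbers in (G4) is a nonconstant rational function of $a$. It equals $1$ for only finitely many $a$. ∎

### 3.4 The behavior of solitons for inadmissible data

Let $(a,b)$ be generic. Fix a unit vector $d$ and an index $\mathbf u^0\in D(d)$, and put
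$$
F=\sum_{\mathbf u\in D(d)}\frac{T_{\mathbf u}}{T_{\mathbf u^0}},\qquad H=\sum_{\mathbf u\in D(d)}e(\mathbf u)\frac{T_{\mathbf u}}{T_{\mathbf u^0}}.
$$
We say that sites $w$ *escape along $d$* if $|w|\to\infty$ and $w/|w|\to d$. Along such a sequence $T_{\mathbf u}/T_{\mathbf u^0}\to0$ for all $\mathbf u\notin D(d)$. If in addition $F\to0$ and $H$ has a nonzero limit, then by (2.3) the solution is not bounded. We construct such a sequence in every inadmissible case.

**Lemma 4.** *Let $d$ be perpendicular to the chord $[P(u),P(v)]$, and let $\chi=\rho_v/\rho_u$. Suppose that $\chi$ maps a sublattice $\Lambda\subset\mathbb Z^2$ onto a dense subgroup of $\mathbb C\setminus\{0\}$ or of $(0,\infty)$. Then every point of that group is a limit of values of $\chi$ at sites of $\Lambda$ escaping along $d$.*

*Proof.* By density there are distinct $w_k\in\Lambda$ with $\chi(w_k)\to1$. Since
$$
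w_k\cdot(P(v)-P(u))=\log|\chi(w_k)|\to0,
$$
their directions accumulate only at $\pm d$. Replacing some $w_k$ by $-w_k$, we may assume that they escape along $d$. For any $w\in\Lambda$ the sites $w+w_k$ also escape along $d$, and $\chi(w+w_k)\to\chi(w)$. A diagonal argument gives every point of the closure. ∎

#### 3.4.1 A support contains a conjugate pair

Suppose that $S_1$ contains a nonreal pair $\{\omega_1,\omega_1^*\}$. Choose $d$ perpendicular to no chord. Reversing $d$ if necessary, we have $D_1(d)=\{\omega_1,\omega_1^*\}$.

Each $D_j(d)$ is a single root or a conjugate pair. Number the pairs as $\{\omega_j,\omega_j^*\}$, $j=1,\dots,r$. For these $j$ take $u_j^0=\omega_j$ and put
$$
\xi_j=(\rho_{\omega_j^*}/\rho_{\omega_j})^{\sigma_j},\qquad |\xi_j|=1.
$$
By (G4) and Kronecker's theorem, the values of $\xi=(\xi_1,\dots,\xi_r)$ at the sites $(n,0)$ are dense in the torus. For each $\varepsilon>0$, finitely many of them are already $\varepsilon$-dense. So any site can be moved a bounded distance to bring $\xi$ within $\varepsilon$ of a given point. Every point of the torus is therefore a limit at sites escaping along $d$.

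Write
$$
F=F_0+\xi_1F_1,\qquad H=H_0+\xi_1H_1,
$$
where the coefficients are polynomials in $\xi_2,\dots,\xi_r$. Up to a common sign, conjugation interchanges the dominant terms having $u_1=\omega_1$ with those having $u_1=\omega_1^*$. Hence $|F_0|=|F_1|$ at every site, and by density on the whole torus.

The constant term of $F_0H_1-F_1H_0$ is $\sigma_1(\omega_1^*-\omega_1)F_1(0)$, which is not zero. We can therefore choose unimodular $\xi_2,\dots,\xi_r$ at which this polynomial does not vanish. There $|F_0|=|F_1|\ne0$, and the unimodular value $\xi_1=-F_0/F_1$ gives $F=0$, $H\ne0$. The solution is not bounded.

#### 3.4.2 Some $\lambda_j$ is not real

We may now assume that no support contains a conjugate pair. Let $\lambda_j\notin\mathbb R$ and $u\neq v$ in $S_j$. By (G1), $P(S_j)$ does not consist of three collinear points, so there is a $d$ with $D_j(d)=\{u,v\}$. Then $D_{j'}(d)=\{u^*,v^*\}$, and by (G1) the other $D_i(d)$ are single roots. These roots form a set invariant under conjugation.

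Let $Z$ be the expression (3.1) with the factor $i=j'$ omitted, and let $\kappa=i(u^*-v)/2\neq0$. Up to a common nonzero constant factor,
$$
F=\operatorname{Im}u+\kappa Z+\kappa^*Z^*+|Z|^2\operatorname{Im}v,
$$
$$
H=CF+\sigma_j\Big[(u+u^*)\operatorname{Im}u+(v+u^*)\kappa Z+(u+v^*)\kappa^*Z^*+(v+v^*)|Z|^2\operatorname{Im}v\Big],
$$
where $C$ is a constant. Both $u$ and $v$ are nonreal, and
$$
|\kappa|^2-\operatorname{Im}u\operatorname{Im}v=\tfrac14|u-v|^2>0.
$$
So $F=0$ is a circle of positive radius in the $Z$-plane, not passing through $0$.

If $H$ vanished on this circle, the square bracket would be a constant multiple of $F$. Comparing the first two coefficients would give $u=v$. Hence the circle has a point with $H\ne0$. By (G3) and Lemma 4, this point is a limit of $Z$ at sites escaping along $d$. The solution is not bounded.

#### 3.4.3 All roots are real

Outside the two preceding cases, (A1) holds. For any $u\ne v$ in $S_j$, (G1) provides a $d$ with $D_j(d)=\{u,v\}$, and for any such $d$ the other $D_i(d)$ are single roots. Then
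$$
F=1+X,\qquad H=CF+\sigma_j(u+vX),
$$
with $X$ as in (3.1). At $X=-1$ we have $F=0$ and $H\ne0$.

Suppose that $X<0$ at some site $w$. By (G2), $\rho_v/\rho_u$ maps $2\mathbb Z^2$ onto a dense subgroup of $(0,\infty)$. By Lemma 4, $X\to-1$ along sites of $w+2\mathbb Z^2$ escaping along $d$, so the solution is not bounded. A bounded solution must therefore have $X>0$ at all sites.

If $a$ or $b$ lies between $u$ and $v$, then $X$ alternates in sign. Thus (A2) is necessary. Given (A2), Lemma 2 shows that positivity of $X$ for every side is precisely (A4). Lemma 1 then gives (A3). Together with Lemma 3 and part 1, this proves part 2 of Theorem 1.

For part 3, note that admissibility is unchanged by small changes of $a,b$, and that every neighborhood contains generic pairs. Part 2 then gives necessity. Conversely, (3.4) holds with one $R$ for all nearby $a,b$, and nonvanishing of $\tau$ at the finitely many remaining sites is an open condition. ∎

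### 3.5 The list of bounded types

Two distinct real roots with the same value of $G$ exist only when $b_0>0$ and $-4b_0^3/27\le\lambda\le0$. In particular, **for $b_0=0$ and generic $(a,b)$, no $N$-soliton solution with real data is bounded.** For $N=1$ this behavior was pointed out in [2].

For $b_0>0$, order the solitons so that $\lambda_1<\dots<\lambda_N$. Let $\alpha_j\le\beta_j\le\gamma_j$ be the roots of $G=\lambda_j$. The graph of $G$ shows that
$$
\alpha_i<\alpha_j\le\beta_j<\beta_i\le\gamma_i<\gamma_j\qquad(i<j).\tag{3.5}
$$
Give soliton $j$ the letter $\mathsf L$ if $\gamma_j\notin S_j$, the letter $\mathsf R$ if $\alpha_j\notin S_j$, and the letter $\mathsf M$ otherwise. Thus $\mathsf M$ stands for the kink $\{\alpha_j,\gamma_j\}$ or for a resonant soliton with either sign $\sigma_j$.

By (3.5), solitons $i<j$ cross exactly when $i$ is not $\mathsf R$ and $j$ is not $\mathsf L$. The words without crossings are therefore $\mathsf R^p\mathsf L^q$ and $\mathsf R^p\mathsf M\mathsf L^q$. There are $2N+1$ of them, and they are the configurations found in [7].

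**Proposition.** *Exactly $\frac13\big(2^{N+2}-(-1)^N\big)$ words of length $N$ satisfy (A3). For $b_0>0$ and $a,b>b_0$, each is realized by bounded solutions.*

*Proof.* For $0\le j\le N$, let $p_j$ count the letters other than $\mathsf R$ in positions $\le j$. Let $q_j$ count the letters other than $\mathsf L$ in positions $>j$. Both are taken modulo $2$.

The number of crossings of soliton $j$ is congruent to $p_{j-1}$ for $\mathsf R$, to $q_j$ for $\mathsf L$, and to $p_{j-1}+q_j$ for $\mathsf M$. It is even exactly when the step from $(p_{j-1},q_{j-1})$ to $(p_j,q_j)$ follows the corresponding edge of the triangle
$$
(0,0)\overset{\mathsf R}{\longleftrightarrow}(0,1),\qquad
(0,1)\overset{\mathsf M}{\longleftrightarrow}(1,0),\qquad
(1,0)\overset{\mathsf L}{\longleftrightarrow}(0,0).
$$
The words satisfying (A3) thus correspond bijectively to walks of length $N$ on this triangle with $p_0=0$ and $q_N=0$.

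A triangle has $(2^N+2(-1)^N)/3$ closed walks of length $N$ at a vertex, and $(2^N-(-1)^N)/3$ such walks between two different vertices. Of the four choices of endpoints, one is of the first kind and three are of the second. This gives the count.

If $a,b>b_0$, then (A2) holds, and Lemma 1 and Theorem 1(1) supply bounded solutions. ∎

The first cases are as follows.

| $N$ | Without crossings | With crossings |
|---|---|---|
| 1 | L, M, R | none |
| 2 | LL, ML, RL, RM, RR | none |
| 3 | LLL, MLL, RLL, RML, RRL, RRM, RRR | LMR, LMM, MMR, MMM |

#### 3.5.1 Many resonant solitons

The word $\mathsf M^N$ satisfies (A3) exactly when $N$ is odd. For even $N$, the word $\mathsf M^{N-1}\mathsf L$ does. So the largest number of resonant solitons in admissible data is $N$ for odd $N$, and $N-1$ for even $N$.

If all solitons are resonant and all $\sigma_j=1$, the three sides of $S_j$ have $\nu=N-j$, $j-1$ and $0$. For odd $N$, (A4) then says that $c_j(\alpha_j),c_j(\beta_j),c_j(\gamma_j)$ have the signs $+,(-1)^{j-1},+$, up to a common sign.

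For an explicit example take $b_0=91$, $a=86$, $b=85$ and
$$
S_1=\{-30,55,66\},\qquad S_2=\{-26,39,78\},\qquad S_3=\{-21,28,84\},
$$
with amplitudes $c_j=(1,\ (-1)^{j-1}127,\ 127)$. The differences of distinct roots and the numbers $a-\omega$, $b-\omega$ are all prime to $127$. So at each site one term of $\tau$ is a unit modulo $127$ and the others vanish modulo $127$. Hence $\tau$ has no zero, and this superposition of three resonant solitons is bounded. It is a lattice counterpart of the temporarily singular solution in [6].

#### 3.5.2 Exceptional lattice parameters

Genericity cannot be dropped from Theorem 1(2). Take $b_0=0$, $a=0$, $b=-1$, $N=1$ and $\sigma_1=1$. Let $S_1=\{1,e^{2\pi i/3},e^{-2\pi i/3}\}$, with amplitudes $(3,1,1)$. Then
$$
U=\frac{3(-2)^m+2\cos\frac{2\pi}3(n+2m+1)}{3(-2)^m+2\cos\frac{2\pi}3(n+2m)}.
$$
The cosine terms take only the values $2$ and $-1$. The denominator stays away from zero and $U$ is bounded, although (A1) fails. By Theorem 1(3), arbitrarily small changes of $a,b$ can destroy this boundedness.

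## 4 The Hirota–Miwa equation and the sign of $\tau$

Let the data be admissible, and normalize $\tau$ as in Section 3.2, so that it is positive outside a finite set. Negative terms could conceivably be outweighed at every site by a suitable choice of amplitudes. We show that this never happens.

**Theorem 2.** *If no two supports cross, all terms of $\tau$ are positive. If two supports cross, then for every choice of the moduli $|c_j(u)|$ there is a site with $\tau\le0$.*

*For a bounded solution with admissible data, the set of sites where $(\widetilde x-\widehat x)/(a-b)<0$ is therefore finite, and it is empty exactly when there are no crossings.*

*Proof.* Without crossings, each $S_i$ lies wholly inside or wholly outside any interval $(u,v)$ with $u,v\in S_j$. The number of $u_i$ in this interval then always equals $\nu$. Every ratio (3.1) is positive, and so is every term.

If $S_i$ crosses $S_j$, some interval $(u,v)$ with $u,v\in S_j$ contains one point of $S_i$ and omits another. The corresponding two ratios (3.1) have opposite signs, so some term is negative. It remains to show that $\tau>0$ on $\mathbb Z^2$ forces all terms to be positive.

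We introduce a third lattice direction. Interchanging $n$ and $m$ if necessary, assume $a>b$, and take $\mu$ larger than $a$ and all the roots. Let a bar denote multiplication of each $A_{r,\omega}$ by $\mu-\omega$. In the normal form this is
$$
c_j(u)\longrightarrow(\mu-u)^{\sigma_j}c_j(u).\tag{4.1}
$$
Casoratians satisfy the Hirota–Miwa equation [10], which here reads
$$
(\mu-b)\,\widehat{\overline\tau}\,\widetilde\tau=(a-b)\,\widehat{\widetilde\tau}\,\overline\tau+(\mu-a)\,\widetilde{\overline\tau}\,\widehat\tau .\tag{4.2}
$$

To check the coefficients, adjoin the two rows $((-t)^l)_l$ and $((-t')^l)_l$ to the matrix $(\psi(0),\dots,\psi(K+1))$, and call the determinant $[t,t']$. Let $\infty$ stand for the row $(0,\dots,0,1)$. The Vandermonde expansion gives
$$
[a,b]=(a-b)\widehat{\widetilde f},\qquad [a,\infty]=(-1)^K\widetilde f,
$$
and similarly for the other pairs. The Plücker relation
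$$
[a,b][\mu,\infty]-[a,\mu][b,\infty]+[a,\infty][b,\mu]=0
$$
is then (4.2) for $f$. The plane-wave factors relating $f$ to $\tau$ cancel.

All three coefficients in (4.2) are positive. Also, (4.1) and its inverse preserve the sign of every term. So both $\tau$ and $\overline\tau$ are positive on entire rows with $|m|$ large, by (3.4).

- If $\tau>0$ everywhere, (4.2) expresses $\overline\tau(n,m+1)$ as a positive combination of $\overline\tau(n,m)$ and $\overline\tau(n+1,m)$. Upward induction on $m$ gives $\overline\tau>0$ everywhere.
- If $\overline\tau>0$ everywhere, (4.2) expresses $\tau(n+1,m)$ as a positive combination of $\tau(n+1,m+1)$ and $\tau(n,m+1)$. Downward induction gives $\tau>0$ everywhere.

Positivity on $\mathbb Z^2$ is thus preserved by the group generated by the maps (4.1), for all large $\mu$.

These maps translate the vector $(\log|c_j(u)|)_{j,u}$ by $(\sigma_j\log(\mu-u))_{j,u}$. The functions $\log(\mu-u)$ of $\mu$ are linearly independent, because their derivatives have distinct poles. So the translations contain a lattice of full rank, which comes within a fixed distance of every point.

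Given $\mathbf u$, we can therefore multiply each $c_j(u_j)$ by a factor comparable to $e^t$ while the other amplitudes stay bounded. As $t\to\infty$, the term $T_{\mathbf u}$ dominates $\tau(0,0)$, and so it must be positive. (The higher KP times are used to isolate a term in the same way in [11].)

Finally, by (2.2),
$$
\frac{\widetilde x-\widehat x}{a-b}=\frac{\tau\widehat{\widetilde\tau}}{\widetilde\tau\,\widehat\tau}.
$$
This is positive outside a finite set, and everywhere if there are no crossings. If a bounded solution has crossings, the set where $\tau<0$ is finite and nonempty. At a site of this set with $n+m$ maximal, the ratio is negative. ∎

## 5 Conclusions

We have extended the one-soliton taxonomy of [2] to a classification of the bounded real $N$-soliton solutions of B-2. For generic lattice parameters, the roots must be real and not separated by $a$ or $b$, and each soliton must cross an even number of the others. The signs of the amplitudes are then determined, and almost any choice of their moduli gives a bounded solution.

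Among these solutions, the non-crossing configurations known from the continuous equation are exactly those with a positive tau function. The others first appear at $N=3$, their number grows exponentially with $N$, and they can contain arbitrarily many resonant solitons.

Two cases are not classified here. One consists of solutions that are bounded only for exceptional $a,b$, as in Section 3.5.2. The other consists of the multiple-pole and rational limits of the Casoratians.

## References

1. J. Hietarinta, Boussinesq-like multi-component lattice equations and multi-dimensional consistency, *J. Phys. A* **44** (2011), 165204, arXiv:1011.1978.
2. J. Hietarinta, D.J. Zhang, Soliton taxonomy for a modification of the lattice Boussinesq equation, *SIGMA* **7** (2011), 061, arXiv:1105.4413.
3. D.J. Zhang, S.L. Zhao, F.W. Nijhoff, Direct linearization of extended lattice BSQ systems, *Stud. Appl. Math.* **129** (2012), 220–248, arXiv:1112.0525.
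4. K. Maruno, K. Kajiwara, The discrete potential Boussinesq equation and its multisoliton solutions, *Appl. Anal.* **89** (2010), 593–609, arXiv:0908.1800.
5. L.V. Bogdanov, V.E. Zakharov, The Boussinesq equation revisited, *Phys. D* **165** (2002), 137–162.
6. A.G. Rasin, J. Schiff, Bäcklund transformations for the Boussinesq equation and merging solitons, *J. Phys. A* **50** (2017), 325202, arXiv:1701.00243.
7. S. Huang, Y. Kodama, C. Li, Non-crossing permutations for the KP solitons under the Gel'fand–Dickey reductions and the vertex operators, arXiv:2407.01900.
8. Y. Kodama, L. Williams, The Deodhar decomposition of the Grassmannian and the regularity of KP solitons, *Adv. Math.* **244** (2013), 979–1032, arXiv:1204.6446.
9. S. Chakravarty, Y. Kodama, Classification of the line-soliton solutions of KPII, *J. Phys. A* **41** (2008), 275209, arXiv:0710.1456.
10. Y. Ohta, R. Hirota, S. Tsujimoto, T. Imai, Casorati and discrete Gram type determinant representations of solutions to the discrete KP hierarchy, *J. Phys. Soc. Japan* **62** (1993), 1872–1886.
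11. Y. Kodama, KP solitons in shallow water, *J. Phys. A* **43** (2010), 434004, arXiv:1004.4607.
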